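\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{identity}{Identity}
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\la}{\lambda}
\newcommand{\ve}{{\boldsymbol{\varepsilon}}}
\newcommand{\V}{\widehat{V}}
\newcommand{\he}{\tfrac{\eta}{2}}

\begin{document}

\begin{center}
\textbf{\Large Scalar products of separate states in the open XXZ chain:}

\smallskip
\textbf{\Large a derivation by the residue theorem}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kitanine, Maillet, Niccoli and Terras expressed the scalar product of two separate states of the open XXZ spin-1/2 chain, with general integrable boundaries, as a determinant labelled by the roots of the two states and regular in the homogeneous limit. We give a simpler proof of this theorem, for all numbers of roots and all choices of boundary signs. The initial and final determinants are made of the residues of the same rational functions at two complementary sets of poles, and the residue at infinity supplies a triangular block. No root or inhomogeneity is sent to infinity. The recursively defined correction in the last column turns out to be a Gaussian elimination. We also obtain the generalized Slavnov representations from a single bordered determinant.
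\end{abstract}

\section{Introduction}

The open XXZ chain with arbitrary boundary fields is integrable \cite{Skl88}, and its eigenstates can be constructed by separation of variables (SoV) \cite{Nic12,FKN14,KMN14}. They belong to the class of separate states, whose scalar products are determinants with rows labelled by the inhomogeneity parameters. The physical chain is homogeneous, and in that limit these rows coincide. One therefore wants determinants labelled by the roots of the states instead.

Such representations were found for the XXX chain in \cite{KMNT16,KMNT17}, in line with earlier work on partial domain wall partition functions \cite{KM12,FW12}. The open XXZ case is Theorem~5.1 of \cite{KMNT18}, from which formulas of Slavnov type \cite{Sla89} follow. These results have since been applied to correlation functions and overlaps \cite{NT22,NT26}. A different method, which requires one state to be on shell, is developed in \cite{BPS21}.

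The proof in \cite{KMNT18}, which is the only one known to us, rests on four determinant identities. Let $N$ be the length of the chain and $L$ the total number of roots. The case $L=N$ comes from a kernel identity and an auxiliary limit. For $L>N$, extra inhomogeneities are sent to infinity one after the other. For $L<N$ the same is done with extra roots, and there are two subcases, the harder of which needs an induction on determinants.

Here we replace these four identities by one. The columns of the final determinant are, up to a common factor, rational functions whose poles are the shifted inhomogeneities. Divide them by the polynomial that carries the roots and multiply by monomials. The residues at the shifted inhomogeneities then give the SoV determinant, and the residues at the roots give the final one. The residue theorem and a count of degrees compare the two.

Several ideas used below have precedents. Auxiliary matrices and residues serve to transform SoV determinants in \cite{PT21,NT24}, for the antiperiodic XXZ chain and for the open XYZ chain with a constraint. Pairings by contour integrals adapted to a difference operator underlie functional SoV \cite{CGL19,BBR26}. Our exchange identity is a relative of Uvarov's formula for a measure divided by a polynomial \cite{Uva69,BDS03,Kra21}, and dualities of type $BC$ based on kernel identities appear in \cite{KMNo14}. The formulas we prove are those of \cite{KMNT18}, and only their derivation is claimed as new.

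Section~\ref{sec-model} fixes the notation and states the one result that we import, the biorthogonality of the SoV bases, which is also the starting point of \cite{KMNT18}. Section~\ref{sec-sp} contains the theorem and its on-shell form. Appendix~\ref{app-norm} computes a normalization constant, Appendix~\ref{app-ex} proves the exchange identity, and Appendix~\ref{app-sl} treats the Slavnov determinants. Numbered statements of \cite{KMNT18} refer to its arXiv version of July 2018.

\section{The open spin-1/2 XXZ chain and its separate states}\label{sec-model}

We consider, for $\sinh\eta\ne0$, the Hamiltonian
\begin{gather*}
H=\sum_{n=1}^{N-1}\big(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\cosh\eta\,\sigma^z_n\sigma^z_{n+1}\big)+\vec h_-\cdot\vec\sigma_1+\vec h_+\cdot\vec\sigma_N,\\
\vec h_\pm=\frac{\sinh\eta}{\sinh\alpha_\pm\cosh\beta_\pm}\,\big(\cosh\tau_\pm,\ i\sinh\tau_\pm,\ \cosh\alpha_\pm\sinh\beta_\pm\big),
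\end{gather*}
and its deformation by inhomogeneities $\xi_1,\dots,\xi_N$. Set
\[
u=\varsigma(\la)=\frac{\cosh2\la}{2},\qquad \xi_n^{(h)}=\xi_n+\he-h\eta,\qquad
\V(x_1,\dots,x_L)=\prod_{j<k}\big(\varsigma(x_k)-\varsigma(x_j)\big).
\]
For $\mathbf h\in\{0,1\}^N$ we write $\V_{\mathbf h}=\V(\xi_1^{(h_1)},\dots,\xi_N^{(h_N)})$, and $\mathbf 0,\mathbf 1$ denote the constant tuples.

Even rational functions of $e^{2\la}$, where even refers to $\la\to-\la$, are identified with rational functions of $u$. Their arguments are values of $\la$. Degrees, residues, $O$-terms at infinity and the dot derivative refer to $u$, while a prime denotes $d/d\la$. We shall use
\begin{gather*}
a(\la)=\prod_{n=1}^N\sinh(\la-\xi_n^{(1)}),\qquad d(\la)=\prod_{n=1}^N\sinh(\la-\xi_n^{(0)}),\qquad X=\prod_{n=1}^N\big(u-\varsigma(\xi_n)\big),\\
W(\la)=X(\la+\he)\,X(\la-\he)=\prod_{n=1}^N\prod_{h=0}^1\big(u-\varsigma(\xi_n^{(h)})\big).
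\end{gather*}
Note that $a(\la)\,d(-\la)=(-1)^NX(\la+\he)$, so that $W(\la)=a(\la)\,d(\la)\,a(-\la)\,d(-\la)$.

\subsection{SoV bases}

The construction involves two gauge parameters $\alpha,\beta$ and a sign $\epsilon_+$. They are fixed in terms of the field $\vec h_+$, but their values play no role here. Let $(b_1,\dots,b_4)=(\alpha_+,\alpha_-,\frac{i\pi}2-\beta_+,\frac{i\pi}2+\beta_-)$. For $\ve\in\{\pm1\}^4$ with $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1$, put
\begin{gather*}
\mathbf a_\ve(\la+\he)=\prod_{\ell=1}^4\frac{\sinh(\la+\epsilon_\ell b_\ell)}{\sinh(\epsilon_\ell b_\ell)},\qquad
\mathsf A_\ve(\la)=\mathsf g_\ve(\la)\,a(\la)\,d(-\la),\\
\mathsf g_\ve(\la+\he)=\frac{(-1)^N\sinh(\epsilon_+\alpha_+)\cosh\beta_+}{\sinh(\la+\epsilon_+\alpha_+)\cosh(\la-\epsilon_+\beta_+)}\ \mathbf a_\ve(\la+\he),\\
\mathsf b_-(\beta)=\frac{e^{\eta\beta}\,\big[\sinh(\eta(\beta-\alpha)-\tau_-)-\sinh(\alpha_-+\beta_-)\big]}{2\sinh(\eta\beta)\,\sinh\alpha_-\cosh\beta_-}.
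\end{gather*}
As in \cite{KMNT18}, we assume throughout that the inhomogeneities are generic and that $\mathsf b_-(\beta+1+N-2j)\neq0$ for $1\le j\le N$.

Let $\mathcal U(\la|\beta)$ be the gauge transformed boundary monodromy matrix, written out in Appendix~\ref{app-norm}. Starting from the states with all spins up or down, the SoV bases are
\begin{align*}
{}_\ve\bra{\mathbf h}&=\bra{\uparrow}\prod_{j=1}^N\left(\frac{\mathcal U_{11}(\he-\xi_j|\beta-1)}{\mathsf A_\ve(\he-\xi_j)}\right)^{1-h_j},\\
\ket{\mathbf h}_\ve&=\prod_{j=1}^N\left(\frac{\sinh(2\xi_j-\eta)}{\sinh(2\xi_j+\eta)}\,\frac{\mathcal U_{22}(\he+\xi_j|\beta+1)}{\mathsf A_\ve(\he-\xi_j)}\right)^{h_j}\ket{\downarrow}.
\end{align*}
Their biorthogonality was established in \cite{Nic12} and, for general boundaries, in \cite[Section~4]{FKN14}. In the present normalization, which is that of \cite{KMNT18}, it reads
\begin{equation}\label{orth}
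{}_\ve\moy{\mathbf h\,|\,\mathbf k}_\ve=\delta_{\mathbf h,\mathbf k}\ \mathcal N_\ve\ \frac{e^{2\sum_jh_j\xi_j}}{\V_{\mathbf h}},
\end{equation}
with $\mathcal N_\ve$ independent of $\mathbf h$. We check in Appendix~\ref{app-norm} that
\begin{gather}
\frac1{\mathcal N_\ve}\,\frac{\V_{\mathbf 0}}{\V_{\mathbf 1}}=\frac{Z_\beta}{\V(\xi_1,\dots,\xi_N)}\prod_{n=1}^N\frac{e^{\xi_n}\,\mathsf g_\ve(\he-\xi_n)}{\sinh2\xi_n},\label{norm}\\
Z_\beta=\prod_{j=1}^N\frac{\sinh(\eta(\beta+N-j))}{\mathsf b_-(\beta+1+N-2j)\,\sinh(\eta(\beta+1+N-2j))}.\nonumber
\end{gather}

\subsection{Separate states}

To the polynomials $P=\prod_{j=1}^{n_p}(u-\varsigma(p_j))$ and $Q=\prod_{j=1}^{n_q}(u-\varsigma(q_j))$ one associates the separate states
\begin{align*}
\ket P_\ve&=\frac1{\mathcal N_\ve}\sum_{\mathbf h}\prod_{n=1}^N\big[e^{-h_n\xi_n}P(\xi_n^{(h_n)})\big]\ \V_{\mathbf h}\ \ket{\mathbf h}_\ve,\\
{}_\ve\bra Q&=\frac1{\mathcal N_\ve}\frac{\V_{\mathbf 0}}{\V_{\mathbf 1}}\sum_{\mathbf h}\prod_{n=1}^N\left[\left(-e^{-\xi_n}\frac{\mathbf a_\ve(\he+\xi_n)}{\mathbf a_\ve(\he-\xi_n)}\right)^{h_n}Q(\xi_n^{(h_n)})\right]\V_{\mathbf 1-\mathbf h}\ {}_\ve\bra{\mathbf h}.
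\end{align*}
We have left out the global Vertex-IRF matrix on the ket and its inverse on the bra, since they cancel in scalar products.

\section{Scalar product of separate states}\label{sec-sp}

Fix two sign vectors $\ve,\ve'$. They agree in an even number of places. Let $a_1,\dots,a_{n_a}$ be the numbers $\epsilon_\ell b_\ell$ for which $\epsilon_\ell=\epsilon'_\ell$. If there are none, take instead $n_a=2$ and $a_1=-a_2$ arbitrary. Thus $n_a=4$ if $\ve=\ve'$, and $n_a=2$ otherwise. Set
\begin{gather*}
\rho(\la)=\prod_{\ell=1}^{n_a}\sinh(\la+a_\ell),\qquad s=\rho(0),\qquad \bar a=\sum_{\ell=1}^{n_a}a_\ell,\\
\bar Z=\prod_{n=1}^N\frac{s\,e^{\xi_n}\,\mathsf g_{\ve'}(\he-\xi_n)}{\rho(-\xi_n)} .
\end{gather*}
The two states enter only through $Y=PQ$. Its degree is $L=n_p+n_q$, and its roots are $\{z_1,\dots,z_L\}=\{q\}\cup\{p\}$. We first recall the usual SoV determinant.

\begin{proposition}\label{prop-sov}
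For a polynomial $e$ in $u$, let
\[
E_n(e)=\frac1{\sinh2\xi_n}\left[\rho(-\xi_n)\,\frac{e(\xi_n-\he)}{Y(\xi_n-\he)}-\rho(\xi_n)\,\frac{e(\xi_n+\he)}{Y(\xi_n+\he)}\right].
\]
Then
\begin{equation}\label{sov}
{}_\ve\moy{Q\,|\,P}_{\ve'}=\frac{Z_\beta\,\bar Z}{s^N}\ \prod_{i=1}^LW(z_i)\ \frac{\det_{1\le n,j\le N}\big[E_n(u^{j-1})\big]}{\V(\xi_1,\dots,\xi_N)}.
\end{equation}
\end{proposition}

\begin{proof}
The definitions give
\[
\ket{\mathbf h}_{\ve'}=\prod_n\left(\frac{\mathbf a_\ve(\he-\xi_n)}{\mathbf a_{\ve'}(\he-\xi_n)}\right)^{h_n}\ket{\mathbf h}_\ve,\qquad
\frac{\mathbf a_\ve(\he+\xi)}{\mathbf a_{\ve'}(\he-\xi)}=\frac{\rho(\xi)}{\rho(-\xi)}.
\]
By \eqref{orth}, the scalar product is therefore
\[
\frac1{\mathcal N_{\ve'}}\frac{\V_{\mathbf 0}}{\V_{\mathbf 1}}\sum_{\mathbf h}\prod_n\left[\left(-\frac{\rho(\xi_n)}{\rho(-\xi_n)}\right)^{h_n}Y(\xi_n^{(h_n)})\right]\V_{\mathbf 1-\mathbf h}.
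\]
Perform the sum in each row of the Vandermonde determinant, and use \eqref{norm} together with $\prod_nY(\xi_n^{(0)})\,Y(\xi_n^{(1)})=\prod_iW(z_i)$.
\end{proof}

\subsection{Two arbitrary separate states}

For any functions $f,g$, define as in \cite{KMNT18}
\begin{gather}
\bar f^{(k)}(\la)=f(\la)\,\varsigma(\la+\he)^{k-1}+f(-\la)\,\varsigma(\la-\he)^{k-1},\nonumber\\
\mathcal A_{\{z\}}[f,g]=\frac{\det_{1\le i,k\le L}\big[\bar f^{(k)}(z_i)+\delta_{k,L}\,g(z_i)\big]}{\V(z_1,\dots,z_L)}.\label{defA}
\end{gather}
In this section we take
\begin{equation}\label{deff}
f(\la)=\frac{\rho(-\la-\he)\,X(\la-\he)}{s\,\sinh2\la},\qquad \gamma_k=\sinh\big((k-N)\eta-\bar a\big).
\end{equation}
If $\ve\ne\ve'$, let $g^{(L)}=0$. If $\ve=\ve'$, let
\begin{equation}\label{defg}
\begin{aligned}
g^{(N)}&=-\gamma_{N+1}\,W/s,\\
g^{(L)}&=(-1)^{L-N}g^{(N)}-\bar f^{(L)}&&(L>N),\\
g^{(L)}&=(c_L-1)\,\bar f^{(L)}-\bar f^{(L+1)}-g^{(L+1)}&&(L<N),
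\end{aligned}
\end{equation}
where
\[
c_L=\frac{s}{\gamma_{L+1}}\,\lim_{u\to\infty}\frac{\bar f^{(L+1)}+g^{(L+1)}}{u^{N+L}}.
\]
The existence of this limit will be part of the proof. Finally, with empty products equal to $1$, let
\[
\Gamma^{(L)}=\prod_{k=L+1}^N\frac{\gamma_k}{s}\ \prod_{k=N+1}^L\frac{s}{\gamma_k}.
\]
We assume, as is implicit in \cite{KMNT18}, that the denominators in these definitions do not vanish, and that $L\ge1$ when $\ve=\ve'$ (see Remark~\ref{rem-zero} for $L=0$).

\begin{theorem}[Theorem 5.1 of \cite{KMNT18}]\label{th-main}
For all $\ve,\ve'$ and arbitrary roots $\{p\}$, $\{q\}$,
\begin{equation}\label{main}
{}_\ve\moy{Q\,|\,P}_{\ve'}=(-1)^{NL}\ Z_\beta\ \bar Z\ \Gamma^{(L)}\ \mathcal A_{\{q\}\cup\{p\}}\big[f,g^{(L)}\big].
\end{equation}
\end{theorem}

\begin{proof}
Both sides are meromorphic in the $\xi_n$ and the $z_i$, so we may take these generic.

\medskip\noindent\emph{The columns of the final determinant.}
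For a rational function $G$ of $u$, define $DG$ by
\begin{equation}\label{defD}
\sinh2\la\ (DG)(\la)=\rho(-\la-\he)\,G(\la+\he)-\rho(\la-\he)\,G(\la-\he).
\end{equation}
The right hand side is odd and $i\pi$-periodic. Hence $DG$ is a rational function of $u$, the zeros of $\sinh2\la$ create no new poles, and $D$ sends polynomials to polynomials. Letting $\operatorname{Re}\la\to+\infty$ gives, for $\nu\in\mathbb Z$,
\begin{equation}\label{lead}
D(u^\nu+\cdots)=\sinh\big((\nu+\tfrac{n_a}2)\eta-\bar a\big)\,u^{\nu+n_a/2-1}+\cdots,
\end{equation}
where the dots stand for lower powers of $u$. Put
\[
\chi_k=D\Big(\frac{u^{k-1}}X\Big),\qquad \omega_L=\frac sW\big(\bar f^{(L)}+g^{(L)}\big).
\]
By \eqref{deff} we have $\bar f^{(k)}=W\chi_k/s$, so that
\begin{equation}\label{Acol}
\mathcal A_{\{z\}}[f,g^{(L)}]=\prod_{i=1}^L\frac{W(z_i)}s\ \frac{\det_L\big[\chi_1(z_i),\dots,\chi_{L-1}(z_i),\omega_L(z_i)\big]}{\V(z_1,\dots,z_L)}.
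\end{equation}

\noindent\emph{The SoV determinant is made of their residues.}
Let $(e,\psi)$ denote the sum of the residues of $e\,\psi\,du/Y$ at the finite poles of $\psi$. The poles of $\chi_k$ lie at $\la=\xi_n\pm\he$, and $du=\sinh2\la\,d\la$. Reading off the residues in \eqref{defD}, we find
\[
(e,\chi_k)=\sum_{n=1}^NE_n(e)\,\frac{\varsigma(\xi_n)^{k-1}}{\dot X(\xi_n)}.
\]
This is a product of two matrices. The second has determinant $1/\V(\xi_N,\dots,\xi_1)$, and hence
\begin{equation}\label{res}
\det_{1\le j,k\le N}\big[(u^{N-j},\chi_k)\big]=\frac{\det_N\big[E_n(u^{j-1})\big]}{\V(\xi_1,\dots,\xi_N)}.
\end{equation}

\noindent\emph{Comparison.}
Identity~\ref{id-ex} of Appendix~\ref{app-ex} states that
\begin{equation}\label{use}
\det_N\big[(u^{N-j},\psi_k)\big]=(-1)^{NL}\,s^{N-L}\,\Gamma^{(L)}\ \frac{\det_L[\psi_k(z_i)]}{\V(z_1,\dots,z_L)}
\end{equation}
for any rational functions $\psi_k$, regular at the $z_i$, such that
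\begin{itemize}
\item[(i)] $\psi_k=O(u^{L-N-1})$ for $k\le L$;
\item[(ii)] $\psi_k=\gamma_k\,u^{k-N-1}+\cdots$ for $k>\min(N,L)$;
\item[(iii)] $\psi_k$ is a polynomial for $k>N$.
\end{itemize}
In view of \eqref{sov}, it suffices to choose the $\psi_k$ so that the two determinants in \eqref{use} equal those in \eqref{res} and \eqref{Acol}.

Let $\hat\chi_k=\chi_k$ for $k\le N$, and let $\hat\chi_k$ be the polynomial $D(u^{k-N-1})$ for $k>N$. Since $u^{k-N-1}X$ is monic of degree $k-1$, the difference $\hat\chi_k-\chi_k$ is a combination of $\chi_1,\dots,\chi_{k-1}$. We may thus replace $\chi$ by $\hat\chi$ in both determinants.

If $n_a=2$, then $\omega_L=\chi_L$, and \eqref{lead} gives $\hat\chi_k=\gamma_ku^{k-N-1}+\cdots$. We take $\psi_k=\hat\chi_k$ and are done.

If $n_a=4$, then $\hat\chi_k=\gamma_{k+1}u^{k-N}+\cdots$ has the growth required of $\psi_{k+1}$. One function is missing, and $\omega$ provides it. Indeed, with $c_N=1$, the definition \eqref{defg} reads
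\begin{equation}\label{omega}
\omega_L=(-1)^{L-N-1}\gamma_{N+1}\quad(L>N),\qquad \omega_L=c_L\,\chi_L-\omega_{L+1}\quad(L\le N).
\end{equation}
For $L\le N$, if $\omega_{L+1}=O(u^{L-N})$, then $c_L$ exists and is the constant that cancels the term $u^{L-N}$ in $\omega_L$. Starting from the constant $\omega_{N+1}$, we get $\omega_L=O(u^{L-N-1})$ for every $L\ge1$. Now insert $\omega_r$ at the position $r=\min(L,N+1)$:
\[
(\psi_1,\psi_2,\dots)=(\hat\chi_1,\dots,\hat\chi_{r-1},\ \omega_r,\ \hat\chi_r,\hat\chi_{r+1},\dots).
\]
Conditions (i)--(iii) hold, and it remains to identify the two determinants.

For $L\le N$, the first $L$ functions are the columns of \eqref{Acol}. By \eqref{omega}, $\omega_L$ equals $(-1)^{N-L}\chi_N$ modulo $\chi_L,\dots,\chi_{N-1}$ and a constant. A constant has no poles, and moving column $L$ to position $N$ absorbs the sign. The left hand side of \eqref{use} is therefore \eqref{res}.

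For $L>N$, the first $N$ functions are the columns of \eqref{res}. Moving the column $\gamma_{N+1}$ from position $N+1$ to position $L$ turns it into $\omega_L$, which gives the determinant in \eqref{Acol}.
\end{proof}

\begin{rem}
The $c_L$ are polynomials in the $\varsigma(\xi_n)$, so \eqref{main} is regular in the homogeneous limit. For $\ve=-\ve'$ and $L<N$ the scalar product vanishes, since $\gamma_N=0$.
\end{rem}

\begin{rem}\label{rem-zero}
If $\ve=\ve'$ and $L=0$, there is no column to modify. The same proof applies with $r=1$ and with $\gamma_1$ replaced in (ii) by $\lim_{u\to\infty}u^N\omega_1$. It shows that \eqref{main} holds if $\mathcal A_\emptyset$ is read as $c_0$.
\end{rem}

\subsection{An eigenstate and an arbitrary separate state}

Identity~\ref{id-sl} of Appendix~\ref{app-sl} turns \eqref{main} into a generalized Slavnov determinant for any two separate states. We spell out the on-shell case. Let $\ve=\ve'$ and
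\[
\mathbf A(\la)=\frac{\sinh(2\la+\eta)}{\sinh2\la}\,\mathbf a_\ve(\la)\,X(\la+\he)=-\sinh(2\la+\eta)\,f(-\la).
\]
Suppose that the function
\begin{equation}\label{TQ}
\tau(\la)=\frac{\mathbf A(\la)\,Q(\la-\eta)+\mathbf A(-\la)\,Q(\la+\eta)}{Q(\la)}
\end{equation}
is entire, as it is when $Q$ solves the homogeneous $T$-$Q$ equation for an eigenvalue $\tau$. We write $n=n_q$ and $m=n_p$, and use the quantities $J_i$, $v_i$, $H_Q$, $C$ of Appendix~\ref{app-sl} with $g=g^{(L)}$.

\begin{theorem}[Theorems 5.2 and 5.3 of \cite{KMNT18}]\label{th-sl}
Let $m\ge n$ and $\mu_i=\sinh(2p_i+\eta)\sinh(2p_i-\eta)/Q(p_i)$. Wherever the right hand side is defined,
\begin{equation}\label{slav}
{}_\ve\moy{Q\,|\,P}_\ve=(-1)^{NL}\,Z_\beta\,\bar Z\,\Gamma^{(L)}\ C\,H_Q\ \frac{\prod_{k=1}^nf(-q_k)}{\prod_{i=1}^m\mu_i}\ \det\nolimits_m\mathcal T,
\end{equation}
where
\[
\mathcal T_{ik}=\frac{\partial\tau(p_i)}{\partial q_k}\quad(k\le n),\qquad
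\mathcal T_{ik}=\mu_i\big[J_i(u^{k-n-1})+\delta_{k,m}\,v_i\big]\quad(k>n).
\]
The derivative acts on the expression \eqref{TQ}.
\end{theorem}

\begin{proof}
The numerator of \eqref{TQ} vanishes at $q_k$, which means $f(-q_k)=f(q_k)\varphi_k$. So for $k\le n$ the function $\theta_k$ of Appendix~\ref{app-sl} becomes
\[
\theta_k(\la)=\frac{f(-q_k)\,\sinh2q_k\,\sinh\eta}{[\varsigma(\la+\he)-\varsigma(q_k)]\,[\varsigma(\la-\he)-\varsigma(q_k)]}.
\]
It follows that, for $\epsilon=\pm1$,
\[
f(-q_k)\,\frac{\partial}{\partial q_k}\log\frac{Q(p+\epsilon\eta)}{Q(p)}=\sinh(2\epsilon p+\eta)\ \theta_k(p+\epsilon\he).
\]
Since $\mathbf A(-\epsilon p)=\sinh(2\epsilon p-\eta)f(\epsilon p)$, we obtain $\mu_i\,J_i(\theta_k)=f(-q_k)\,\partial\tau(p_i)/\partial q_k$. In Identity~\ref{id-sl}, the row $t$ now vanishes if $m=n$. If $m>n$, eliminating the border adds $v$ to the last column of $\mathcal S$. Theorem~\ref{th-main} then gives \eqref{slav}.
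\end{proof}

\begin{rem}
For $m=n$, \eqref{slav} is exactly Theorem~5.2 of \cite{KMNT18}. For $m>n$, $\mathcal T$ is the matrix of Theorem~5.3 there. The prefactor printed in that theorem has an extra factor $\prod_k(\sinh\eta\sinh2q_k)^{-1}$ and reverses the order of the variables in $\V(q_n,\dots,q_1)$ and $\V(p_1,\dots,p_m)$. These are misprints: \eqref{slav} agrees with Identity~7 of \cite{KMNT18}, from which that theorem is deduced.
\end{rem}

\section{Conclusion}

The exchange of inhomogeneities and roots in SoV scalar products is an instance of the residue theorem. The factor $\Gamma^{(L)}$ comes from the diagonal of the block of residues at infinity. The modified column appears for $\ve=\ve'$ because the operator $D$ then raises degrees by one. The model enters only through the poles and leading terms of the $\chi_k$, so the same argument may be useful for other chains solved by SoV.

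\appendix

\section{The normalization coefficient}\label{app-norm}

For completeness we derive \eqref{norm}, following the computation in \cite[Appendix~C]{KMNT18}. Write $[x]=\sinh(\eta x)$ and
\[
R(\la|\beta)=\begin{pmatrix}\sinh(\la+\eta)&0&0&0\\
0&\frac{[\beta+1]}{[\beta]}\sinh\la&\frac{\sinh(\eta\beta+\la)}{[\beta]}\sinh\eta&0\\
0&\frac{\sinh(\eta\beta-\la)}{[\beta]}\sinh\eta&\frac{[\beta-1]}{[\beta]}\sinh\la&0\\
0&0&0&\sinh(\la+\eta)\end{pmatrix}.
\]
Let $0$ label the auxiliary space, and put $\hat\beta_n=\beta+\sum_{j>n}\sigma^z_j$. Then
\begin{align*}
M(\la|\beta)&=R_{N0}(\la-\xi_N-\he|\hat\beta_N)\cdots R_{10}(\la-\xi_1-\he|\hat\beta_1),\\
\hat M(\la|\beta)&=R_{01}(\la+\xi_1-\he|\hat\beta_1)\cdots R_{0N}(\la+\xi_N-\he|\hat\beta_N),\\
\mathcal U(\la|\beta)&=M(\la|\beta)\ \mathcal K(\la|\hat\beta_0)\ \hat M(\la|\beta).
\end{align*}
Here $\mathcal K(\la+\he|\beta)=S(-\la)^{-1}K(\la)\,S(\la)$, with
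\begin{gather*}
S(\la)=\begin{pmatrix}e^{\la-\eta(\beta+\alpha)}&e^{\la+\eta(\beta-\alpha)}\\1&1\end{pmatrix},\\
K(\la)=\cosh\la+\coth\alpha_-\tanh\beta_-\sinh\la\ \sigma^z+\frac{\sinh2\la\,(e^{\tau_-}\sigma^++e^{-\tau_-}\sigma^-)}{2\sinh\alpha_-\cosh\beta_-}.
\end{gather*}
In particular $\mathcal K_{12}(\la+\he|\beta)=e^\la\sinh2\la\ \mathsf b_-(\beta)$.

By \eqref{orth}, $\mathcal N_\ve=\V_{\mathbf 0}\ {}_\ve\moy{\mathbf 0\,|\,\mathbf 0}_\ve$. In this matrix element, $N$ operators $\mathcal U_{11}$ have to reverse $N$ spins. Only the term $M_{11}\mathcal K_{12}\hat M_{21}$ of each can contribute. Let $\la_k=\he-\xi_k$, and let $\bra k$ have its first $k$ spins down and the others up. Then
\begin{align*}
\bra{k-1}\,M_{11}(\la_k|\beta-1)&=a(\la_k)\,\frac{[\beta+1+N-2k]}{[\beta+N-k]}\prod_{j<k}\frac{\sinh(\xi_j+\xi_k)}{\sinh(\xi_j+\xi_k-\eta)}\ \bra{k-1},\\
\bra{k-1}\,\mathcal K_{12}(\la_k|\hat\beta_0-1)&=-e^{-\xi_k}\sinh2\xi_k\ \mathsf b_-(\beta+1+N-2k)\ \bra{k-1},\\
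\bra{k-1}\,\hat M_{21}(\la_k|\beta-1)&=(-1)^N\,d(-\la_k)\ \bra k.
\end{align*}
In the first line the auxiliary spin stays up, because after a flip it would meet only down spins. In the third line it meets parallel spins except at site $k$, where $R_{0k}(0)$ is $\sinh\eta$ times the permutation. Multiply over $k$ and divide by $\prod_k\mathsf A_\ve(\la_k)$. The signs cancel, and the product over $j<k$ equals $\V(\xi_1,\dots,\xi_N)/\V_{\mathbf 1}$. This is \eqref{norm}.

\section{Exchanging the two sets of variables}\label{app-ex}

Let $Y=\prod_{i=1}^L(u-\varsigma(z_i))$ have simple zeros. Let $\psi_k$, $1\le k\le\max(N,L)$, be rational functions of $u$ that are regular at these zeros. Recall that $(e,\psi)$ is the sum of the residues of $e\,\psi\,du/Y$ at the finite poles of $\psi$.

\begin{identity}\label{id-ex}
Suppose that the $\psi_k$ satisfy conditions \textup{(i)--(iii)} following \eqref{use}, with arbitrary constants $\gamma_k$. Then
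\[
\prod_{k=N+1}^L\gamma_k\ \det_{1\le j,k\le N}\big[(u^{N-j},\psi_k)\big]=(-1)^{NL}\prod_{k=L+1}^N\gamma_k\ \frac{\det_{1\le i,k\le L}[\psi_k(z_i)]}{\V(z_1,\dots,z_L)}.
\]
\end{identity}

\begin{proof}
Let $(e,\psi)_Y=\sum_ie(z_i)\psi(z_i)/\dot Y(z_i)$ be the sum of the residues of $e\,\psi\,du/Y$ at the zeros of $Y$. Let $(e,\psi)_\infty$ be the coefficient of $u^{-1}$ in the expansion of $e\,\psi/Y$ at infinity. The residue theorem says that
\[
(e,\psi)+(e,\psi)_Y=(e,\psi)_\infty .
\]
Conditions (i) and (ii) give respectively, for a monic polynomial $e$,
\begin{align*}
(e,\psi_k)_\infty&=0&&\text{if } k\le L\text{ and }\deg e<N,\\
(e,\psi_k)_\infty&=\gamma_k\,\delta_{\deg e,\,N+L-k}&&\text{if } k>\min(N,L)\text{ and }\deg e\le N+L-k.
\end{align*}
Choose monic polynomials $e_j$ of degree $j$, divisible by $Y$ when $j\ge L$, and form
\[
F=\big[(e_{N-j},\psi_k)\big]_{1\le j,k\le N},\qquad G=\big[(e_{L-j},\psi_k)_Y\big]_{1\le j,k\le L}.
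\]
Their determinants do not depend on this choice. Thus $\det F$ is the determinant on the left of the identity. Also $\det G=\det[\psi_k(z_i)]/\V(z_1,\dots,z_L)$, because $\det[\varsigma(z_i)^{L-j}/\dot Y(z_i)]=1/\V(z_1,\dots,z_L)$.

Now $(e_j,\psi_k)_Y=0$ for $j\ge L$ by divisibility, and $(e_j,\psi_k)=0$ for $k>N$ by (iii). Hence
\[
F=\begin{pmatrix}0&T\\-G&*\end{pmatrix}\quad\text{if }L\le N,\qquad\qquad
G=\begin{pmatrix}*&T\\-F&0\end{pmatrix}\quad\text{if }L\ge N.
\]
In both cases $T$ is an upper triangular block of size $|N-L|$, made of coefficients $(e_j,\psi_k)_\infty$. Its diagonal entries are the $\gamma_k$ with $\min(N,L)<k\le\max(N,L)$. Take determinants. The sign is $(-1)^{L(N-L)+L}$ in the first case and $(-1)^{N(L-N)+N}$ in the second, and both equal $(-1)^{NL}$.
\end{proof}

\section{Generalized Slavnov determinants}\label{app-sl}

Here $f$ and $g$ are arbitrary functions, $Q$ has $n$ roots and $P$ has $m\ge n$ roots. The inequality is no restriction, since \eqref{defA} is symmetric in the $z_i$. We use essentially the polynomial bases of \cite[Appendix~E]{KMNT18}, and keep $g$ in a border so that one computation covers all cases. Put $q_k^\pm=\varsigma(q_k\pm\he)$ and
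\begin{gather*}
\varphi_k=\frac{\sinh(2q_k-\eta)\,Q(q_k+\eta)}{\sinh(2q_k+\eta)\,Q(q_k-\eta)},\qquad
w_k=\frac{g(q_k)\,\sinh(2q_k-\eta)}{f(-q_k)\,Q'(q_k)\,Q(q_k-\eta)},\\
\theta_k=\frac{f(-q_k)}{u-q_k^+}-\frac{f(q_k)\,\varphi_k}{u-q_k^-}\quad(k\le n),\qquad \theta_k=u^{k-n-1}\quad(n<k\le m),\\
J_i(\theta)=\sum_{\epsilon=\pm1}f(\epsilon p_i)\,Q(p_i+\epsilon\eta)\,\theta(p_i+\epsilon\he),\qquad \mathcal S_{ik}=J_i(\theta_k),\\
v_i=\frac{g(p_i)}{Q(p_i)}-\sum_{k=1}^nw_k\,J_i\Big(\frac1{u-q_k^-}\Big),\qquad H_Q=1+\delta_{m,n}\sum_{k=1}^nw_k,\\
C=\frac{\V(q_1-\he,\dots,q_n-\he)}{\V(q_1+\he,\dots,q_n+\he)\ \V(q_n,\dots,q_1)\ \V(p_1,\dots,p_m)}.
\end{gather*}
Let $t$ be the row with entries $t_k=f(-q_k)-f(q_k)\varphi_k$ if $m=n$, and $t_k=\delta_{k,m}$ if $m>n$.

\begin{identity}\label{id-sl}
Wherever the above quantities are defined,
\[
\mathcal A_{\{q\}\cup\{p\}}[f,g]=C\ \det\nolimits_{m+1}\begin{pmatrix}\mathcal S&v\\-t&H_Q\end{pmatrix}.
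\]
\end{identity}

\begin{proof}
For a polynomial $e$ of degree less than $L$, let $\ell_z(e)=f(z)\,e(z+\he)+f(-z)\,e(z-\he)$, and let $\pi(e)$ be its coefficient of $u^{L-1}$. The numerator of \eqref{defA} is the bordered determinant
\[
\det\nolimits_{L+1}\begin{pmatrix}\ell_{z_i}(u^{k-1})&g(z_i)\\-\pi(u^{k-1})&1\end{pmatrix}.
\]
Let $W_Q(\la)=Q(\la+\he)\,Q(\la-\he)=\prod_k(u-q_k^+)(u-q_k^-)$. Its derivative $\dot W_Q$ at $u=q_k^\pm$ is $d_k^\pm=Q'(q_k)\,Q(q_k\pm\eta)/\sinh(2q_k\pm\eta)$, so that $\varphi_k=d_k^+/d_k^-$.

Replace the monomials by the polynomials $W_Q/(u-q_k^-)$, $k\le n$, followed by $W_Q\,\theta_k$, $k\le m$. By triangularity and Lagrange interpolation at the $q_k^\pm$, this multiplies the determinant by
\[
B=\prod_kf(-q_k)\ \V(\{q-\he\})\,\V(\{q+\he\})\prod_{k,l}(q_k^--q_l^+).
\]
In the new basis,
\[
\ell_{q_i}\Big(\frac{W_Q}{u-q_k^-}\Big)=\delta_{i,k}\,f(-q_k)\,d_k^-,\qquad \ell_{q_i}(W_Q\theta_k)=0,\qquad \ell_{p_i}(W_Q\theta)=Q(p_i)\,J_i(\theta).
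\]
Moreover $\pi(W_Q/(u-q_k^-))=\delta_{m,n}$ and $\pi(W_Q\theta_k)=t_k$. For each $k\le n$, subtract $w_k$ times column $k$ from the last column. This clears the entries $g(q_k)$, and leaves the determinant of the statement multiplied by $\prod_kf(-q_k)\,d_k^-\prod_iQ(p_i)$. Finally, divide by $B$ and by $\V(\{q\})\,\V(\{p\})\prod_iQ(p_i)$. Since
\[
\prod_kd_k^-=(-1)^{n(n-1)/2}\,\V(\{q-\he\})^2\prod_{k,l}(q_k^--q_l^+),
\]
the remaining factor is $C$.
\end{proof}

\begin{rem}
Eliminating the border gives $H_Q\det(\mathcal S+v\,t/H_Q)$ when $H_Q\ne0$. This contains Identities~5, 6 and 7 of \cite{KMNT18}. In Identity~6, the sum coming from the second term of $v_i$ is printed with the opposite sign. The case $m=n=1$ confirms the sign given here.
\end{rem}

\end{document}
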